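# Shift registers and Toeplitz linear algebra modulo any integer in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds a shortest shift register for N elements of ℤ/m, counts all shortest registers, and parametrizes them bijectively, in Õ(N log m) bit operations. This is the input size up to logarithmic factors. The modulus is arbitrary and its factorization is not needed. The same bound holds for solving arbitrary, possibly singular, Toeplitz, Hankel and Sylvester systems over ℤ/m, for their Smith forms and determinants, and hence for resultants. The previous bounds for shift registers and resultants over ℤ/m were quadratic in N.

## 1. Introduction

A *shift register of length L* for a sequence $S_1,\dots,S_N$ over a ring is a tuple $(\lambda_1,\dots,\lambda_L)$ with
$$S_j+\lambda_1S_{j-1}+\dots+\lambda_LS_{j-L}=0\qquad(L<j\le N).\tag{1}$$
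Throughout, Õ hides polylogarithmic factors, and $2<\omega\le3$ is an exponent for matrix multiplication over commutative rings.

### Previous results

Over a field, the Berlekamp–Massey algorithm describes all shortest registers [Ma], and a shortest one can be found in Õ(N) operations [BGY]. More generally, systems of displacement rank α are solved in $\tilde O(\alpha^{\omega-1}N)$ operations, with randomization [BJS] or deterministically [KN].

Less is known in the presence of zero divisors.

- Reeds and Sloane [RS] find a shortest register over ℤ/m when m is factored, with $O(rN^2)$ ring operations for a factor $p^r$. Kurakin [Ku] and Norton [No] treat more general finite rings.
- Kuijper and Pinto [KP] answer a question of Norton by parametrizing all shortest registers over $\mathbb Z/p^r$. Their Gröbner basis algorithm also uses $O(rN^2)$ ring operations, that is, $\tilde O(r^2N^2\log p)$ bit operations.
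- Fieker, Hofmann and Sircana [FHS] compute resultants over ℤ/m in $\tilde O(N^2\log m)$ bit operations.
- Over $K[y]/(y^r)$, with K a field, linearizing over K solves Toeplitz systems in $\tilde O(r^\omega N)$ operations. Hyun, Neiger and Schost [HNS] give three methods for recurrences over this ring, none quasi-linear in both N and r. Moroz and Schost [MS] reach Õ(Nr) for the resultant, by a method that differentiates with respect to y.

Hensel lifting handles matrices that are invertible modulo p. For a singular system, the choice of one p-adic digit of the solution can obstruct a much later digit. Passing to characteristic zero does not directly help, because minors can then have valuation of order Nr.

### New results

A matrix is *mosaic Toeplitz with α groups* if its rows and its columns are cut into consecutive groups, α groups in total, so that every block is Toeplitz. It is given by the diagonals of its blocks.

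**Theorem 1.** *Let m ≥ 2, let T be any μ×ν mosaic Toeplitz matrix over ℤ/m with α groups, and put N = μ+ν. The following can be done deterministically, without knowing the factorization of m.*

*(a) In $\tilde O(\alpha^{\omega-1}N\log m)$ bit operations, preprocess T and obtain its Smith form. This also gives a decomposition $m=\prod q_i^{r_i}$ with pairwise coprime $q_i$, and integers $K_i$ with $|\ker T|=\prod q_i^{K_i}$.*

*(b) After preprocessing, decide whether Tz = b is solvable, for any given b, in $\tilde O(\alpha N\log m)$ bit operations. If it is, a bijection from $\prod(\mathbb Z/q_i)^{K_i}$ onto the solution set can be evaluated at any point within the same bound.*

*(c) If μ = ν, compute det T in $\tilde O(\alpha^3N\log m)$ bit operations.*

*The analogous statements hold over $K[y]/(y^r)$ for any field K, counting operations in K and with r in place of log m. For (c) we then assume that N distinct elements of K are given.*

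**Corollary 2.** *The following deterministic bit complexity bounds hold over ℤ/m.*

1. *The shortest register length for $S_1,\dots,S_N$, the number of shortest registers, and any member of a bijective parametrization of them are computed in Õ(N log m). For common registers of α sequences of total length N, the bound is $\tilde O(\alpha^{\omega-1}N\log m)$.*
2. *For $m=p^r$ with p given, a minimal Gröbner basis of the module studied in [KP] is computed in Õ(gN log m), where g is the number of its elements.*
3. *The resultant of polynomials f, g of degree at most N is computed in Õ(N log m). For monic f, the same bound covers the additive group structure of $(\mathbb Z/m)[x]/(f,g)$ and solving $gu\equiv b \pmod f$.*

### Method

We factor the system modulo $p^r$ into a block triangular system of 2r problems modulo p. The first r problems are injective and the last r are surjective. Every obstruction is therefore met before any choice is made.

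The factorization comes from elementary modifications of a vector bundle on the projective line, an operation familiar from Langton's work [La]. Everything is written with matrices, and no geometry is needed. A triangular normal form keeps the degree of any product of modifications bounded (Lemma 3). Such products can also be lifted by Newton iteration, although they are singular modulo p (Lemma 7). Together these facts allow divide and conquer on the precision, a strategy used for Bézout relations in [MS].

## 2. Conventions and encoding

Let $\mathcal O$ be a principal ideal domain, let π be a nonzero nonunit lying in every maximal ideal, and put $k=\mathcal O/\pi$. The main examples are $(\mathbb Z_{(p)},p)$ and $(K[[y]],y)$.

A *test* asks whether an element of k is zero. Until Section 7 we assume:

**(T)** Every tested element is zero or a unit.

This is automatic if k is a field. Allowing other k is what will let us avoid factoring.

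We charge 1 for a test and Õ(e) for an operation in $\mathcal O/\pi^e$. Operations include inverting a unit, exact division by a power of π, and changing precision by reduction or by an arbitrary lift. We use standard fast multiplication, series inversion, division by monic polynomials, multipoint evaluation, and interpolation at points with unit differences [CK, GG].

Put $\Lambda=\mathcal O[x,x^{-1}]$, $\Lambda_+=\mathcal O[x]$ and $\Lambda_-=\mathcal O[x^{-1}]$. The *width* of a matrix over Λ is the largest absolute value of an exponent occurring in it.

Fix n, D ≥ 1. For integers $-D\le a_1\le\dots\le a_n\le D$, write $x^a=\operatorname{diag}(x^{a_i})$. Let $\mathcal Z_a$ be the set of n×n matrices whose (i,j) entry involves only exponents strictly greater than $a_j$ and strictly less than $a_i$. These matrices are strictly lower triangular. A *staircase matrix of type a* is a matrix $G=x^a+Z$ with $Z\in\mathcal Z_a$.

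**Lemma 3.** *A staircase matrix and its inverse have width at most D. Suppose G and G′ are staircase matrices and $GU\equiv VG'\pmod{\pi^e}$, with U over $\Lambda_+$ and V over $\Lambda_-$. Then U and V have width at most 2D modulo $\pi^e$.*

*Proof.* The claim for G is clear. Entries of $G^{-1}$ are signed sums of products
$$x^{-a_{i_0}}Z_{i_0i_1}x^{-a_{i_1}}\cdots Z_{i_{l-1}i_l}x^{-a_{i_l}}.$$
By telescoping, the exponents of such a product lie in $[-a_{i_0},-a_{i_l}]$. Finally, $U\equiv G^{-1}VG'$ has exponents at most 2D, and $V\equiv GUG'^{-1}$ has exponents at least −2D. ∎

Block triangular inversion computes $G^{-1}$ in $\tilde O(n^\omega D)$ ring operations. Define
$$\mathcal P=\Lambda_+^n\oplus x^{-1}\Lambda_-^n,\qquad \partial_G:\mathcal P\to\Lambda^n,\qquad \partial_G(u,v)=Gu-v.$$

Let T be mosaic Toeplitz with n groups, with row group sizes $\mu_i\le D$ and column group sizes $\nu_j\le D$. Let block (i,j) have entry $t_{ij}(l-l')$ in position (l,l′). Put
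$$F_{ij}=\sum_{-\nu_j<e<\mu_i}t_{ij}(e)x^e,\qquad G_T=\begin{pmatrix}\operatorname{diag}(x^{-\nu_j})&0\\F&\operatorname{diag}(x^{\mu_i})\end{pmatrix}.$$
After sorting the groups, $G_T$ is a staircase matrix whose type has sum μ−ν. We identify each group of coordinates with a polynomial.

**Lemma 4.** *Over $\mathcal O$ and over every $\mathcal O/\pi^r$, solutions of $\partial_{G_T}(u,v)=(0,b)$ correspond bijectively to solutions of Tz = b, with z the upper part of u. Moreover $\operatorname{coker}\partial_{G_T}\cong\operatorname{coker}T$.*

*Proof.* The upper equations $x^{-\nu_j}u_j=v_j$ say that $\deg u_j<\nu_j$, and they determine $v_j$. In the i-th lower equation, the coefficients of $x^0,\dots,x^{\mu_i-1}$ give the i-th group of equations of Tz = b. The other coefficients determine the lower parts of u and v uniquely.

In the same way, every element of $\Lambda^n$ reduces modulo the image to some (0,b) with $b_i$ a polynomial of degree less than $\mu_i$. This gives the claim on cokernels. ∎

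## 3. Links

Let G and G′ be staircase matrices. A *link* from G to G′ of *level* s ≥ 0 and *precision* e ≥ max(s,1) is a tuple $\ell=(U,U^*,V,V^*)$ of n×n matrices, with $U,U^*$ over $\Lambda_+$ and $V,V^*$ over $\Lambda_-$, such that modulo $\pi^e$
$$GU\equiv VG',\qquad G'U^*\equiv V^*G,\qquad UU^*\equiv U^*U\equiv VV^*\equiv V^*V\equiv\pi^sI.$$

Its *reverse* $\ell^*=(U^*,U,V^*,V)$ is a link from G′ to G. Links $\ell_1$ from G to $G_1$ and $\ell_2$ from $G_1$ to $G_2$ have the *product*
$$\ell_1\ell_2=(U_1U_2,\;U_2^*U_1^*,\;V_1V_2,\;V_2^*V_1^*),$$
whose level is the sum of their levels. By Lemma 3, **every link can be stored with width at most 2D, whatever its level**. We always store links this way.

We first compute the classical Birkhoff factorization modulo π.

**Lemma 5.** *Given a staircase matrix G of type b, a link of level 0 and precision 1 from G to some $x^a$ can be computed at cost $\tilde O(n^\omega D)$. It satisfies $b_1\le a_i\le b_n$ and $\sum a_i=\sum b_i$.*

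*Proof.* First let k be a field, and work over k. We have
$$x^DG\,k[x]^n=\{w\in k[x]^n:\ (x^DG^{-1})w\equiv0 \bmod x^{2D}\}.$$
The deterministic approximant basis algorithm of [GJV] finds a column reduced basis B of this module, of degree at most 2D, in $\tilde O(n^\omega D)$ operations. Column reduced means that, if $d_1\le\dots\le d_n$ are the column degrees, then $Y=Bx^{-d}\in k[x^{-1}]^{n\times n}$ has invertible constant term.

The matrix $X=x^{-D}G^{-1}B$ lies in $GL_n(k[x])$. Hence det Y is a monomial with nonzero constant term, so $Y\in GL_n(k[x^{-1}])$. With $a_i=d_i-D$ we get $GX=Yx^a$.

Column i of $Yx^a=GX$ is nonzero and has exponents in $[b_1,a_i]$. Row i of $x^aX^{-1}=Y^{-1}G$ is nonzero and has exponents in $[a_i,b_n]$. This proves the bounds on $a_i$, and taking determinants gives $\sum a_i=\sum b_i$. By Lemma 3, $X^{-1}$ and $Y^{-1}$ have width at most 2D, so series inversion computes them. The link is $(X,X^{-1},Y,Y^{-1})$.

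For general k, run the same algorithm. By (T), the run reduces to a valid run over each residue field of k. Then test all coefficients of the differences between the two sides of the link identities. They vanish in the residue fields, so they are not units, and by (T) they are zero. ∎

**Lemma 6.** *Let G be a staircase matrix of type a, and let E have width at most w, where $D\le w=O(D)$. With $\tilde O(n^\omega D)$ ring operations one can find X over $\Lambda_+$, Y over $\Lambda_-$ and $Z\in\mathcal Z_a$, of width at most w+D, with $GX+YG+Z=E$.*

*Proof.* Entry (i,j) of the equation reads
$$x^{a_i}X_{ij}+Y_{ij}x^{a_j}+Z_{ij}=E_{ij}-\sum_{l<i}G_{il}X_{lj}-\sum_{l>j}Y_{il}G_{lj}.$$
Proceed in order of increasing i−j, so that the right side is known. Assign its terms of exponent at least $a_i$ to $x^{a_i}X_{ij}$. Assign the remaining terms of exponent at most $a_j$ to $Y_{ij}x^{a_j}$, and the rest to $Z_{ij}$.

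Since $x^{-a_i}G_{il}$ has negative exponents for l < i, the three contributions to $X_{ij}$ have, inductively, exponents at most w+D, w+D and 2D. The bound for Y is symmetric.

For the cost, split the equation into four quadrants. Solve recursively the upper right quadrant, then the two diagonal ones, then the lower left. Each is an equation of the form $G_{II}X+YG_{JJ}+Z=E'$ for index intervals I and J. The right sides are updated with O(1) matrix products of width O(D). The cost thus satisfies $C(n)=4C(n/2)+\tilde O(n^\omega D)$. ∎

**Lemma 7 (lifting).** *Let ℓ be a link from G to G′ of level s and precision e ≥ max(1,3s), and let e′ ≥ e. At cost $\tilde O(n^\omega De')$ one can compute a link of level s and precision e′ from G to a staircase matrix G″ of the same type as G′. The new link and its target agree with the old ones modulo $\pi^{e-s}$.*

*Proof.* Put f = e−s. It suffices to reach precision $2f\ge4e/3$ and then iterate. Choose lifts of all data, respecting their supports, and write
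$$UU^*=\pi^s(I+\pi^fF_+),\qquad VV^*=\pi^s(I+\pi^fF_-),\qquad GU=VG'+\pi^eE.$$
Over the π-adic completion of Λ, in which π is not a zero divisor, put
$$\hat U=U^*(I+\pi^fF_+)^{-1},\qquad \hat V=V^*(I+\pi^fF_-)^{-1},\qquad H=G'+\pi^f\hat VE.$$
Then $U\hat U=V\hat V=\pi^sI$. Inverting π shows that $\hat UU=\hat VV=\pi^sI$ as well. Also $GU=VH$. Multiplying this by $\hat V$ on the left and $\hat U$ on the right gives $\hat VG=H\hat U$.

Use Lemma 6 to solve $G'X+YG'+Z=V^*E$, and put $G''=G'+\pi^fZ$. Since $H\equiv G'+\pi^fV^*E\pmod{\pi^{2f}}$, we obtain
$$H(I-\pi^fX)\equiv(I+\pi^fY)G''\pmod{\pi^{2f}}.$$
Consequently
$$\bigl(U(I-\pi^fX),\;(I+\pi^fX)\hat U,\;V(I+\pi^fY),\;(I-\pi^fY)\hat V\bigr)$$
is a link from G to G″ of precision 2f.

Modulo $\pi^{2f}$ we have $(I+\pi^fF_\pm)^{-1}\equiv I-\pi^fF_\pm$, a matrix over $\Lambda_\pm$. The step therefore needs one call to Lemma 6 and O(1) products of width O(D), at precision at most 2e. By Lemma 3 the result again has width at most 2D. ∎

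## 4. Solving along links

For a link ℓ of level s from G to G′, put $\Phi(u,v)=(Uu,Vv)$. Then $\partial_G\Phi\equiv V\partial_{G'}$ to the precision of the link. So $\partial_G$ induces a map
$$\partial_\ell:\ \mathcal P_\ell=\mathcal P/(\Phi\mathcal P+\pi^s\mathcal P)\longrightarrow\mathcal Q_\ell=\Lambda^n/(V\Lambda^n+\pi^s\Lambda^n).$$
The maps $\partial_\ell$ and $\partial_{\ell^*}$ depend only on the data modulo $\pi^s$. In particular, **lifting does not change them**. If the precision is e, the link identities allow us to replace $\pi^s$ by $\pi^e$ in both quotients.

**Lemma 8.** *Let $\ell_1,\ell_2$ be composable links of levels s, t and precision e ≥ s+t. The following diagram commutes and has exact rows.*
$$\begin{array}{ccccccccc}
0&\to&\mathcal P_{\ell_2}&\xrightarrow{\Phi_1}&\mathcal P_{\ell_1\ell_2}&\to&\mathcal P_{\ell_1}&\to&0\\
&&\downarrow\partial_{\ell_2}&&\downarrow\partial_{\ell_1\ell_2}&&\downarrow\partial_{\ell_1}\\
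0&\to&\mathcal Q_{\ell_2}&\xrightarrow{V_1}&\mathcal Q_{\ell_1\ell_2}&\to&\mathcal Q_{\ell_1}&\to&0
\end{array}$$
*On the image of $V_1$, its inverse is $y\mapsto\pi^{-s}V_1^*y$.*

*Proof.* Write all quotients with $\pi^e$. Only injectivity on the left and the last claim need proof.

Suppose $V_1y\equiv V_1V_2w\pmod{\pi^e}$. Multiplying by $V_1^*$ gives $y\equiv V_2w\pmod{\pi^{e-s}}$. As e−s ≥ t, the class of y in $\mathcal Q_{\ell_2}$ is zero. The upper row is treated in the same way. Likewise, $y\equiv V_1w\pmod{\pi^e}$ implies $\pi^{-s}V_1^*y\equiv w\pmod{\pi^t}$. ∎

Let G be the source of $\ell_1$. The lemma gives a **substitution rule** for solving $\partial_{\ell_1\ell_2}z=c$, using arithmetic modulo $\pi^{s+t}$:

1. Solve $\partial_{\ell_1}z_1=c$, and fix a representative of $z_1$.
2. Solve $\partial_{\ell_2}z_2=\pi^{-s}V_1^*(c-\partial_Gz_1)$.
3. Return $z=z_1+\Phi_1z_2$.

By exactness, the pairs $(z_1,z_2)$ correspond bijectively to the solutions z. If $\partial_{\ell_1}$ is injective, there is at most one $z_1$. If $\partial_{\ell_2}$ is surjective, every $z_1$ extends. In either case no backtracking is needed.

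## 5. The main algorithm

The procedure Build(G,r) takes a staircase matrix G and r ≥ 1. It returns a link with source G, of level r and precision 3r.

**Case r = 1.** By Lemmas 5 and 7, compute a link ε of level 0 and precision 3 from G to a staircase matrix $G_0\equiv x^a\pmod\pi$ of type a. Let Δ be diagonal, with $\Delta_{ii}=1$ if $a_i<0$ and $\Delta_{ii}=\pi$ if $a_i\ge0$. The off-diagonal entries of $G_0$ are divisible by π, so $G'=\Delta^{-1}G_0\Delta$ is a staircase matrix of type a. The tuple
$$\delta=(\Delta,\pi\Delta^{-1},\Delta,\pi\Delta^{-1})$$
is a link of level 1 from $G_0$ to G′. Return εδ.

**Case r > 1.** Put s = ⌊r/2⌋ and t = r−s. Lift Build(G,s) to precision 3r, obtaining $\ell_1$ with target $G_1$. Lift Build($G_1$,t) to precision 3r, obtaining $\ell_2$. Return $\ell_1\ell_2$.

We store the recursion tree with all its links, staircase matrices and their inverses. A node of level s costs $\tilde O(n^\omega Ds)$ apart from its children. The total cost is therefore $\tilde O(n^\omega Dr)$.

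Let $a^{(0)},\dots,a^{(r-1)}$ be the types found at the leaves, from left to right. Put
$$h_j=\sum_i\max(a_i^{(j)},0),\qquad \kappa_j=\sum_i\max(-a_i^{(j)},0),\qquad h_r=0.$$

**Proposition 9.** *Let ℓ = Build(G,r).*

*(i) The map $\partial_\ell$ is injective, and $\partial_{\ell^*}$ is surjective.*

*(ii) For c of width at most D, solvability of $\partial_Gz\equiv c\pmod{\pi^r}$ is decided at cost $\tilde O(n^2Dr)$. If solutions exist, a bijection from $\prod_jk^{\kappa_j}$ onto them can be evaluated at the same cost.*

*(iii) $\operatorname{coker}(\partial_G\bmod\pi^r)\cong\bigoplus_{j=1}^r(\mathcal O/\pi^j)^{h_{j-1}-h_j}$.*

*Proof.* (i) Consider a leaf. The map $\partial_\delta$ acts modulo π on the coordinates with $a_i\ge0$. It is the direct sum of the scalar maps
$$k[x]\oplus x^{-1}k[x^{-1}]\to k[x,x^{-1}],\qquad (u,v)\mapsto x^{a_i}u-v.\tag{2}$$
For $a_i\ge0$, this map is injective with cokernel $k^{a_i}$. An element lies in its image exactly when its coefficients of $x^0,\dots,x^{a_i-1}$ vanish.

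The map $\partial_{\delta^*}$ acts modulo π on the coordinates with $a_i<0$. On that diagonal block G′ equals $G_0$, so we again get a direct sum of maps (2). For $a_i<0$, the map (2) is surjective, with kernel $\{(u,x^{a_i}u):\deg u<-a_i\}$.

Links of level 0 have zero modules $\mathcal P_\ell$ and $\mathcal Q_\ell$. So Lemma 8 identifies $\partial_{\varepsilon\delta}$ with $\partial_\delta$, and $\partial_{\delta^*\varepsilon^*}$ with $\partial_{\delta^*}$. At an inner node, apply Lemma 8 and induction to $\ell_1\ell_2$ and to its reverse $\ell_2^*\ell_1^*$.

(ii) All four matrices of $\ell\ell^*$ are congruent to $\pi^rI$ modulo $\pi^{3r}$. Hence
$$\partial_{\ell\ell^*}=\partial_G\bmod\pi^r.\tag{3}$$
Apply the substitution rule to $\ell\ell^*$, then recursively to ℓ and $\ell^*$. By (i), there is no backtracking. The procedure first visits the r leaves of ℓ, where it either continues uniquely or proves that there is no solution. It then visits the r reversed leaves. There it cannot fail, and at leaf j it freely chooses an element of $k^{\kappa_j}$. The bijectivity of the substitution rule gives the parametrization.

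It remains to control widths. At the start of each call, with source H and right side c, put
$$u=[H^{-1}c]_{\ge0},\qquad v=-[c-Hu]_{<0},$$
where brackets select exponents. Since $c-Hu=H[H^{-1}c]_{<0}$, the vector $c-\partial_H(u,v)$ has exponents in [0,D). Solve for this reduced right side, and add (u,v) to the answer.

With reduced right sides, the widths at a node exceed the output widths of its children by only O(D). All widths are therefore $O(D\log 2r)$. A node of level s uses O(1) matrix-vector products at precision O(s), which gives the cost.

(iii) Let $M=\operatorname{coker}(\partial_G\bmod\pi^r)$. By (3), Lemma 8 and the surjectivity of $\partial_{\ell^*}$, the natural map $M\to\operatorname{coker}\partial_\ell$ is an isomorphism. The same holds at every node. In particular, this cokernel is $k^{h_j}$ at leaf j.

At an inner node $\partial_{\ell_1}$ is injective, so the snake lemma gives
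$$0\to\operatorname{coker}\partial_{\ell_2}\to\operatorname{coker}\partial_\ell\to\operatorname{coker}\partial_{\ell_1}\to0.$$
The surjection is the natural map $M\to M/\pi^sM$. Thus $\pi^sM\cong\operatorname{coker}(\partial_{G_1}\bmod\pi^t)$. By induction,
$$\pi^jM/\pi^{j+1}M\cong k^{h_j}\qquad(0\le j<r).\tag{4}$$

Fix a prime $\mathfrak p$ of $\mathcal O$ and let $v=v_{\mathfrak p}(\pi)$. A cyclic summand $\mathcal O/\mathfrak p^\lambda$ of M contributes to (4) a cyclic module of length $\min(v,\max(0,\lambda-jv))$. Freeness in (4) forces every λ to be a multiple of v, and exactly $h_j$ of them exceed jv. This proves (iii). ∎

## 6. Determinants

We use the Schur complement recursion of [Mo, BA] on Cauchy-like matrices, whose structure survives pivoting [GKO, Pa]. The tree of Section 5 supplies pivots for which the Schur complement is integral. The precision then does not grow during the recursion.

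Write $k[x]_{<d}=\bigoplus_i\{u_i\in k[x]:\deg u_i<d_i\}$ for $d\in\mathbb N^n$.

**Lemma 10.** *Let T be a μ×ν mosaic Toeplitz matrix over $\mathcal O$, and suppose Build($G_T$,r) gives $h_{r-1}=0$. Then $\pi^{r-1}$ annihilates coker T. At additional cost $\tilde O(n^\omega Dr)$ one finds $d\in\mathbb N^n$ with $\sum d_i=\nu-\mu$, and a polynomial matrix of degree O(D) that maps $k[x]_{<d}$ isomorphically onto the reduction of ker T modulo π.*

*Proof.* The first claim follows from (4) and Nakayama's lemma. So T has rank μ, and ker T is a direct summand of $\mathcal O^\nu$ of rank ν−μ. Its reduction is free of that rank over k.

Let ℓ be the computed link and G′ its target. The type of G′ is $a^{(r-1)}$, which has no positive entry. Lemma 5 gives $G'X\equiv Yx^{-d}\pmod\pi$ with all $d_i\ge0$. Every step preserves the sum of the type, so $\sum d_i=\nu-\mu$.

Suppose $\partial_{G_T}z=0$. Injectivity of $\partial_\ell$ gives $z\equiv\Phi z'\pmod{\pi^{3r}}$ for some z′. Then $V\partial_{G'}z'\equiv0\pmod{\pi^{3r}}$, and multiplying by $V^*$ gives $\partial_{G'}z'\equiv0\pmod\pi$. Hence the u-part of z lies, modulo π, in $UX\,k[x]_{<d}$.

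Take the rows of UX that belong to the column groups of T. The image of $k[x]_{<d}\cong k^{\nu-\mu}$ under this matrix contains the reduced kernel. Comparing lengths shows that the map is an isomorphism onto it. ∎

Fix nodes $\xi_1,\dots,\xi_\mu,\eta_1,\dots,\eta_\nu\in\mathcal O$ whose pairwise differences are units. A μ×ν matrix C is *Cauchy-like with α generators* if
$$\operatorname{diag}(\xi)C-C\operatorname{diag}(\eta)=\Gamma\Theta,\qquad \Gamma\in\mathcal O^{\mu\times\alpha},\quad\Theta\in\mathcal O^{\alpha\times\nu}.\tag{5}$$
Submatrices and transposes are again Cauchy-like with α generators.

**Reduction to mosaic Toeplitz form.** Let $P=\prod(x-\xi_i)$ and $W=\prod(x-\eta_j)$. Interpolate $\gamma_l(\xi_i)=\Gamma_{il}$ and $\theta_l(\eta_j)=\Theta_{lj}$, with degrees less than μ and ν respectively. Represent $z\in\mathcal O^\nu$ by the polynomial f of degree less than ν with $z_j=f(\eta_j)/W'(\eta_j)$. Lagrange's formula gives
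$$W(\xi_i)\,(Cz)_i=\sum_l\gamma_l(\xi_i)\,(\theta_lf\bmod W)(\xi_i).$$
So, up to fast invertible coordinate changes, C is the map $f\mapsto\sum_l\gamma_l(\theta_lf\bmod W)\bmod P$. In particular, a product Cz takes Õ(α(μ+ν)) ring operations. Now consider the map
$$(f,(f_l),(w_l),w)\longmapsto\Bigl((\theta_lf-w_lW-f_l)_{l\le\alpha},\ \sum_l\gamma_lf_l-wP\Bigr).\tag{6}$$
All unknowns have degree less than ν, and the outputs have degrees less than 2ν and μ+ν respectively. This map is mosaic Toeplitz with 3α+3 groups. By division with remainder it is equivalent to $I\oplus C$. Thus Proposition 9 and Lemma 10 apply to C, with n = O(α) and D = O(μ+ν).

**Lemma 11.** *Let C be as in (5), with μ ≤ ν. At cost $\tilde O(\alpha^\omega\nu r)$ one can do one of the following:*

- *certify that $\pi^r$ divides all maximal minors of C; or*
- *permute the columns so that $C=(A\ B)$, where A is square and nonsingular and both $A^{-1}B$ and $\pi^rA^{-1}$ are integral.*

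*Proof.* Build the tree of level r for (6). If $h_{r-1}>0$, the cokernel of C modulo $\pi^r$ has a summand $\mathcal O/\pi^r$, and the first alternative holds.

Otherwise Lemma 10 gives d and a polynomial row vector β such that $u\mapsto f=\beta u$ maps $k[x]_{<d}$ isomorphically onto the reduced kernel of C. We select a set J of indices by scanning j = 1,…,ν. We maintain the submodule of those u with $(\beta u)(\eta_{j'})=0$ for all selected j′, in the form $M\,k[x]_{<d}$. Initially M = I, and both M and d are updated. Call i *active* if $d_i>0$.

At step j, test the active entries of $\rho=(\beta M)(\eta_j)$. If all vanish, skip j. Otherwise select j, and choose an active i with $\rho_i$ a unit and $d_i$ maximal among these. For each other active l, subtract $\rho_l/\rho_i$ times column i from column l of M. By maximality of $d_i$, this preserves $M\,k[x]_{<d}$. In the new coordinates the condition at $\eta_j$ reads $u_i(\eta_j)=0$. Impose it by multiplying column i by $x-\eta_j$ and decreasing $d_i$ by one.

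At the end all ν evaluations vanish on the maintained submodule, so it is zero. Since M is injective, $\sum d_i$ has dropped to zero, and so |J| = ν−μ. The projection of the reduced kernel to $k^J$ is injective, hence bijective by length.

By Nakayama's lemma, $\ker C\to\mathcal O^J$ is onto. So the columns B indexed by J are integral combinations of the other columns A. Then coker A = coker C, which $\pi^r$ annihilates. This gives the second alternative.

The scan is performed by divide and conquer, as in [BL]. Process the first half of the points, obtaining a transformation whose degree is at most their number. Update the vectors ρ of the second half by multipoint evaluation, process that half, and multiply the two transformations. This costs $\tilde O(\alpha^\omega\nu)$. ∎

**Proposition 12.** *Suppose 2ν nodes with unit differences are given. The determinant modulo $\pi^r$ of a ν×ν mosaic Toeplitz matrix T with α groups can be computed at cost $\tilde O(\alpha^3\nu r)$.*

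*Proof.* First let C be a square Cauchy-like matrix, and fix lifts to $\mathcal O$ of its generators. The case ν = 1 is trivial. Otherwise apply Lemma 11 to the first ⌊ν/2⌋ rows. In the first alternative, return 0. In the second, after permuting columns,
$$C=\begin{pmatrix}A&B\\A'&B'\end{pmatrix},\qquad R=B'-A'A^{-1}B,\qquad \det C=\det A\,\det R.$$
The matrix R is integral. Multiply (5) by $(-A'A^{-1}\ \ I)$ on the left and by $\binom{-A^{-1}B}{I}$ on the right. This shows that R satisfies (5), for its own nodes, with right side $\Gamma_R\Theta_R$, where
$$\Gamma_R=\Gamma_2-A'A^{-1}\Gamma_1,\qquad \Theta_R=\Theta_2-\Theta_1A^{-1}B.$$
The matrices $\pi^r\Gamma_R$, $\Theta_R$ and $\Gamma_R\Theta_R$ are integral.

By Proposition 9, solve $AY\equiv\pi^r\Gamma_1$ and $Y'A\equiv\pi^r\Theta_1$ modulo $\pi^{4r}$. These 2α systems are solvable. Their solutions agree with $\pi^rA^{-1}\Gamma_1$ and $\pi^r\Theta_1A^{-1}$ modulo $\pi^{3r}$. We thus obtain $\pi^r\Gamma_R$ and $\Theta_R$ modulo $\pi^{2r}$, at cost $\tilde O(\alpha^3\nu r)$.

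It remains to find integral generators for R. Under (T), an element of $\mathcal O/\pi^e$ can be recognized as zero or written as $\pi^j$ times a unit, at cost Õ(e). To do so, treat the lower half of the precision recursively. If the element vanishes there, divide and treat the upper half. At precision 1, use a test.

We can therefore perform Gaussian elimination on $\pi^r\Gamma_R$ modulo $\pi^{2r}$, always pivoting on an entry with least j. This gives $\pi^r\Gamma_R\equiv LQ$, where L and Q are integral, L has at most α columns, and the pivot rows of L form a unit triangular matrix. In particular L has an integral left inverse. Since $LQ\Theta_R\equiv0\pmod{\pi^r}$, it follows that $Q\Theta_R\equiv0\pmod{\pi^r}$. Hence
$$\Gamma_R\Theta_R\equiv L\cdot(\pi^{-r}Q\Theta_R)\pmod{\pi^r}.$$
So A and R both have at most α integral generators modulo $\pi^r$. Recurse on both at the same precision r. The total cost is $\tilde O(\alpha^3\nu r)$.

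Finally we convert T to Cauchy-like form in the standard way [Pa]. Let Z be the down-shift matrix. Then ZT−TZ is supported on the first row of each row group and the last column of each column group. It is thus a sum of α explicit products of a column and a row.

The matrices $M_P$ and $M_W$ of multiplication by x modulo P and W differ from Z in one column each. So $M_PT-TM_W$ is a sum of α+2 such products. The Vandermonde matrices satisfy $V_\xi M_P=\operatorname{diag}(\xi)V_\xi$ and $V_\eta M_W=\operatorname{diag}(\eta)V_\eta$. Therefore $C=V_\xi TV_\eta^{-1}$ is Cauchy-like with α+2 generators, computed by fast evaluation and transposed interpolation. The units $\det V_\xi$ and $\det V_\eta$ take Õ(ν) ring operations, by halving the node set and using multipoint evaluation. ∎

## 7. Proof of Theorem 1

Put D = ⌈N/α⌉ and cut each group into pieces of size at most D. This leaves n ≤ 2α groups. Under (T), Lemma 4 and Propositions 9 and 12 give the three bounds over $\mathcal O/\pi^r$, with r in place of log m. This proves the theorem over $K[y]/(y^r)$.

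For ℤ/m it remains to enforce (T) and to supply nodes.

**Enforcing (T).** We adapt the directed evaluation of van der Hoeven and Lecerf [HL]. We use Bernstein's theorem [Be]: given positive integers, one can compute in quasi-linear time pairwise coprime integers greater than 1, together with an expression of each input as a product of their powers.

A *job* (q,r) is the problem modulo $q^r$. Start with the job (m,1), or with (p,r) if $m=p^r$ is given in that form.

A job runs our algorithm with π = q. The ring $\mathcal O$ is obtained from ℤ by inverting all integers coprime to a current divisor d of q. We maintain $\gcd(d,q/d)=1$ and $d>\sqrt q$, starting from d = q. Thus $\mathcal O/\pi^e=\mathbb Z/d^e$, and each operation at precision e takes Õ(e log q) bit operations. Exact division by $\pi^s$ is division by $d^s$ followed by multiplication by a unit.

To test $a\in\mathbb Z/d$, compute $g=\gcd(a,d)$. If g is 1 or d, then (T) holds for this test. Otherwise apply Bernstein's algorithm to g and d/g, obtaining $d=\prod d_i^{e_i}$ with pairwise coprime $d_i$.

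At most one $d_i$ exceeds $\sqrt q$. If one does, it has $e_i=1$, so it either divides g or is coprime to g. Hence a is zero or a unit modulo $d_i$, and we continue the run with $d=d_i$. If none does, we abandon the run. In both cases, every other $d_j$ creates a new job $(d_j,e_jr)$.

Shrinking d localizes $\mathcal O$. This preserves all identities obtained so far and the outcomes of all earlier tests. Stored integers are reduced only when they are next used. A completed run is therefore a valid run satisfying (T) over its final ring, and it solves the problem modulo $d^r$. The jobs it created cover the rest of $q^r$.

A child of (q,r) has base at most $\sqrt q$, so there are at most $1+\log_2\log_2m$ generations of jobs. Within a generation, the moduli are pairwise coprime divisors of m, so $\sum r\log q\le\log m$. The total cost is as claimed.

Reducing the input and recombining the results take Õ(log m) per coefficient, by remainder trees and fast Chinese remaindering. Smith forms are combined by multiplying corresponding invariant factors. The queries in (b) only compare coefficients with zero and do not need (T), so they cause no further splitting.

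**Supplying nodes.** For (c) we need N = 2ν nodes. Remove all primes p ≤ N from m by trial division, in Õ(N log m) bit operations. For the remaining cofactor, use the nodes 1,…,N.

For each removed factor $p^r$, take $\mathcal O=\mathbb Z_{(p)}[y]/(\varphi)$ and π = p, where φ is monic, irreducible modulo p, and of degree $\lceil\log_pN\rceil$. Shoup's deterministic algorithm [Sh] finds φ in $\sqrt p\,(\log N)^{O(1)}$ bit operations. This ring is a discrete valuation ring whose residue field has at least N elements, so it supplies the nodes. Working in it costs an extra factor $(\log N)^{O(1)}$ and does not change the determinant. ∎

## 8. Proof of Corollary 2

**Part 1.** For fixed L, (1) is a Toeplitz system. For α sequences it is mosaic Toeplitz with at most α+1 groups. A solution for L gives one for L+1 by setting $\lambda_{L+1}=0$, and L = N imposes no condition. Binary search finds the least L with O(log N) applications of Theorem 1. Parts (a) and (b) then give the count and the parametrization.

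**Part 2.** The module of [KP] is
$$\Bigl\{(\gamma,\lambda)\in(\mathbb Z/p^r)[x]^2:\ \gamma+\lambda\sum_iS_ix^i\equiv0\bmod x^{N+1}\Bigr\},$$
with the term-over-position order. Fix $i\in\{1,2\}$, $0\le j<r$ and $0\le d\le N+1$. Finding an element with leading term $p^jx^d\mathbf e_i$ is a mosaic Toeplitz system in the coefficients of the smaller monomials. It has size O(N) and at most three groups.

Solvability is monotone in j and d, by multiplication by p and x, and it holds for d = N+1. Over $\mathbb Z/p^r$, a term lies in a module generated by terms exactly when one of them divides it. So one solution for each i and each minimal solvable pair (j,d) gives a minimal Gröbner basis. Successive minimal pairs are found by alternating binary searches in d and j, with O(log N + log r) systems per pair.

**Part 3.** The resultant is the determinant of the Sylvester matrix, which is mosaic Toeplitz with three groups. For f monic of degree d, reduce g and b modulo f. Consider $(u,w)\mapsto gu+fw$, from pairs of polynomials of degree less than d to polynomials of degree less than 2d. This map is mosaic Toeplitz, and its cokernel is $(\mathbb Z/m)[x]/(f,g)$. The preimages of b correspond to the solutions of $gu\equiv b\pmod f$. Apply Theorem 1. ∎
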